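\documentclass[a4paper,oneside,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage[a4paper,vmargin={2.5cm,3.5cm},hmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand*\T{\mathbb{T}}
\newcommand*\Tbar{\overline{\mathbb{T}}}
\newcommand*\Q{\mathbf{Q}}
\newcommand*\Qbar{\overline{\mathbf{Q}}}
\newcommand*\calC{\mathcal{C}}
\newcommand*\calP{\mathcal{P}}

\title{\bf A SHORT PROOF THAT THE TWO UNIFORM INFINITE QUADRANGULATIONS COINCIDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\selectlanguage{french}
\begin{abstract}
Un th\'eor\`eme de M\'enard identifie la quadrangulation de
Chassaing--Durhuus \`a celle de Krikun. Nous en donnons une preuve courte, par
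translation des \'etiquettes d'un seul sous-arbre.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
A theorem of M\'enard identifies the Chassaing--Durhuus quadrangulation with
Krikun's. We give a short proof, by shifting the labels of a single subtree.
\end{abstract}

\noindent {\bf AMS classification:} 60C05, 05C30.

\section{Introduction}

Rooted planar quadrangulations, whose enumeration goes back to Tutte
\cite{Tutte}, are in bijection with well-labelled trees. In this bijection,
due to Cori and Vauquelin \cite{CV} and to Schaeffer \cite{Schaeffer}, labels
are distances from the root vertex. This is why it underlies much of the
metric study of random maps, beginning with Chassaing and Schaeffer \cite{CS}.

\bigskip

After Angel and Schramm \cite{AS} had defined a uniform infinite
triangulation, two analogues were proposed for quadrangulations. Chassaing and
Durhuus \cite{CD} take the local limit of uniform well-labelled trees, and then
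apply an extension of Schaeffer's bijection. Krikun \cite{Kr} takes the local
limit of the quadrangulations themselves. M\'enard \cite{Men} proved that the
two laws are equal. The obstacle is that the bijection is not continuous: a
vertex far from the root of the tree may have a small label, and so be close to
the root of the map.

M\'enard rules out such vertices by cutting the tree at a high generation $S$.
He first shows that, with high probability, all labels in this generation
exceed $S^{\alpha}$, for $1/3<\alpha<1/2$. This uses the spine decomposition of
the infinite tree, the convergence of the spine labels to a nine-dimensional
Bessel process, and estimates on Galton--Watson trees. He then shifts labels
to estimate the probability of a small label in each of the subtrees above
generation $S$, and bounds the sum of these probabilities. Caraceni and Curien
\cite{CC} and Dieuleveut \cite{Di} deal with the same obstacle in a similar
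spirit for other infinite quadrangulations. Curien, M\'enard and Miermont
\cite{CMM} obtain Krikun's quadrangulation by a continuity argument, but they
start from a different tree, whose labels need not be positive.

\bigskip

We give a short proof of M\'enard's result, Theorem \ref{main} below. We cut
the tree at \emph{one} vertex, the first vertex of the spine with label $L$.
Trees with root label $L$ and all labels greater than $r$ are translates of
positive trees with root label $L-r$. Forbidding the labels $1,\dots,r$ above
the cut therefore multiplies limiting probabilities by a constant
$d_{L-r}/d_L$, which does not depend on the rest of the tree and tends to $1$
as $L\to\infty$. This gives a lower bound on the probability of any set of
balls, and lower bounds suffice for weak convergence. No estimate on heights,
generation sizes or the growth rate of labels is needed.

The ingredients have precedents. The shift of labels occurs in \cite{Men}. The
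sets of trees obtained by grafting at a leaf come from
\cite[Proposition 4.1]{CD}; see also Abraham and Delmas \cite{AD}. Curien and
Le Gall \cite{CLG} prune unconstrained labelled trees along the spine to
compare finite and infinite quadrangulations. Proposition \ref{local} is a
variant of a statement in \cite{Men}, and we prove it by looking at the arcs
between small labels, in the manner of \cite[Lemma 3.9]{CC}. Our contribution
is the choice of the cut and the resulting one-sided bound, which replace all
the probabilistic estimates of \cite{Men}. No result of \cite{Men} is used.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:two} states the
results that define the two laws, and Section \ref{sec:equal} contains the
proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Well-labelled trees}

Trees are rooted, plane and locally finite. Their vertices are named by words
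of positive integers in the usual way, so that a vertex may belong to several
trees. For $l\geqslant1$, an \emph{$l$-well-labelled tree} is a tree whose
vertices carry positive integer labels, such that the root has label $l$ and
the labels of neighbours differ by at most $1$. We write $|\omega|$ for the
number of edges of $\omega$, $h(\omega)$ for its height, and $D_n^{(l)}$ for
the number of $l$-well-labelled trees with $n$ edges.

When $l=1$ we say \emph{well-labelled}. Let $\Tbar$ be the set of all finite or
infinite well-labelled trees, $\T_n$ the set of those with $n$ edges, and
$D_n=D_n^{(1)}$. We give $\Tbar$ the local topology: two trees are close when
they agree, labels included, up to a high generation.

A \emph{spine} is an infinite line of descent starting at the root. Let
$\calC_\infty\subset\Tbar$ be the set of trees with exactly one spine in which
each label occurs finitely often, and let
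$\calC=\calC_\infty\cup\bigcup_{n\geqslant1}\T_n$.

If $v$ is a vertex of $\omega$, the \emph{pruned tree} $\omega^v$ is obtained
by deleting the strict descendants of $v$.

\subsection{Quadrangulations}

A quadrangulation is a planar map whose faces all have degree $4$. Maps are
rooted at an oriented edge, whose origin is the root vertex. Let $\Q_n$ be the
set of quadrangulations with $n$ faces. For an integer $R\geqslant1$, the
\emph{ball} $B_R(q)$ is the rooted map formed by the faces of $q$ that have a
vertex at distance less than $R$ from the root vertex. Let $\Qbar$ be the
completion of $\bigcup_{n\geqslant1}\Q_n$ for the distance
\[
d_{\Q}(q,q')=\big(1+\sup\{R:\,B_R(q)=B_R(q')\}\big)^{-1},
\qquad \sup\emptyset=0.
\]
Each $B_R$ extends to a locally constant function on $\Qbar$, and the formula
for $d_{\Q}$ remains valid there.

\subsection{Extended Schaeffer bijection}
\label{sec:schaeffer}

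Let $\omega\in\calC$. A \emph{corner} is a sector between two consecutive edges
around a vertex, and it has the label of this vertex. Walking around $\omega$,
in a direction fixed once for all trees, puts a cyclic order on the corners.
If $\omega$ is infinite, the walk comes down one side of the spine and goes up
the other; the corners are then indexed by $\mathbb{Z}$, and the order is made
cyclic by passing from $+\infty$ to $-\infty$. Each label is carried by
finitely many corners. The map $\Phi(\omega)$ is defined as follows.
\begin{enumerate}
\item Its vertices are those of $\omega$ and an extra vertex $v_0$ with label
$0$.
\item It has one edge, called an \emph{arc}, issued from each corner $c$ of
$\omega$. If $c$ has label $1$, the arc ends at $v_0$. If $c$ has label
$l\geqslant2$, the arc ends at the next corner with label $l-1$ in the cyclic
order. The root edge is the arc of the root corner, oriented away from $v_0$.
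\item The arcs are drawn without crossings. Around $v_0$ they follow the cyclic
order of their origins. When the walk passes through a corner $c$, it first
meets the arcs that end at $c$, ordered as their origins are found going
backwards from $c$, and then the arc issued from $c$.
\end{enumerate}

The mapping $\Phi$ is a bijection from $\T_n$ onto $\Q_n$ \cite{Schaeffer,CS}.
For $\omega\in\calC_\infty$, the map $\Phi(\omega)$ is an infinite, locally
finite quadrangulation \cite[Section 6]{CD}. In both cases the label of a
vertex is its distance from $v_0$.

\begin{remark}
In \cite{CD,Men}, an arc from a corner to the immediately following one is not
drawn, and the tree edge that runs alongside it is kept instead. The resulting
map is the same.
\end{remark}

\section{Uniform infinite quadrangulations}
\label{sec:two}

\subsection{Direct definition}

Let $\nu_n$ be the uniform probability measure on $\Q_n$.

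\begin{theorem}[\cite{Kr}, Theorem 1]
\label{krikun}
The measures $\nu_n$ have a weak limit $\nu$ on $(\Qbar,d_{\Q})$.
\end{theorem}

As in \cite{Men}, this theorem serves only to define $\nu$; the convergence is
proved again below.

\subsection{Indirect definition}

Let $\mu_n$ be the uniform probability measure on $\T_n$. Its image under
$\Phi$ is $\nu_n$.

\begin{theorem}[\cite{CD}, Theorems 3.1, 4.3 and 5.9]
\label{trees}
The measures $\mu_n$ have a weak limit $\mu$ on $\Tbar$, and
$\mu(\calC_\infty)=1$.
\end{theorem}

The law of the Chassaing--Durhuus quadrangulation is the image $\mu_\Phi$ of
$\mu$ under $\Phi$. We also need the enumeration on which the construction of
$\mu$ rests.

\begin{proposition}[\cite{CD}, equation (6) and Lemma 2.5]
\label{enum}
As $n\to\infty$, we have $D_n\sim\frac{2}{\sqrt\pi}\,n^{-5/2}\,12^n$ and, for
every $l\geqslant1$,
\[
\frac{D_n^{(l)}}{D_n}\longrightarrow
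d_l=\frac{3}{280}\,\frac{l(l+3)}{(l+1)(l+2)}\,(5l^4+30l^3+59l^2+42l+4).
\]
\end{proposition}

We use only two immediate consequences: for fixed $l\geqslant1$ and
$m,r\geqslant0$,
\begin{equation}
\label{ratios}
\lim_{n\to\infty}\frac{D_{n-m}^{(l)}}{D_n}=12^{-m}d_l
\qquad\text{and}\qquad
\lim_{L\to\infty}\frac{d_{L-r}}{d_L}=1.
\end{equation}

\section{Equality of the two uniform infinite quadrangulations}
\label{sec:equal}

The next lemma, proved in Section \ref{sec:property}, puts the two laws on the
same space.

\begin{lemma}
\label{measurable}
For every $\omega\in\calC$, exactly one element of $\Qbar$ has the same balls
as $\Phi(\omega)$. When $\Phi(\omega)$ is identified with this element,
$\Phi:\calC\to\Qbar$ is Borel measurable.
\end{lemma}

\begin{theorem}[M\'enard]
\label{main}
The measures $\nu_n$ converge weakly to $\mu_\Phi$ on $(\Qbar,d_{\Q})$. Hence
$\mu_\Phi=\nu$.
\end{theorem}

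\subsection{A property of Schaeffer's correspondence}
\label{sec:property}

\begin{proposition}
\label{local}
Let $R\geqslant1$, let $\omega\in\calC$, and let $v$ be a vertex of $\omega$
such that $\omega^v$ is finite. If $v$ and all its descendants have labels
greater than $R+1$, then $B_R(\Phi(\omega))=B_R(\Phi(\omega^v))$.
\end{proposition}

\begin{proof}
Let $M(\omega)$ be the rooted submap of $\Phi(\omega)$ spanned by the vertices
with label at most $R+1$. Its edges are the arcs issued from corners with label
at most $R+1$. List these corners in cyclic order from the root corner, each
with its vertex and its label. By rules 2 and 3 of Section
\ref{sec:schaeffer}, this list determines the endpoints of these arcs and their
order around each vertex, so it determines $M(\omega)$. Pruning at $v$ replaces
an interval of corners with labels greater than $R+1$ by a single such corner.
The list is unchanged, and so $M(\omega)=M(\omega^v)$.

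A face of $\Phi(\omega)$ that has a vertex with label less than $R$ has all its
labels at most $R+1$, so it is a face of $M(\omega)$. These faces fill a
neighbourhood of each vertex with label less than $R$. Thus $B_R(\Phi(\omega))$
is the union of the faces of $M(\omega)$ incident to such a vertex. The same
holds for $\omega^v$.
\end{proof}

Let $\omega\in\calC_\infty$ and $L\geqslant2$. The labels along the spine start
at $1$, move by at most $1$ at each step, and are unbounded. So there is a
first vertex $u_L$ of the spine with label $L$, and its strict ancestors have
smaller labels. Put
\[
\omega_L=\omega^{u_L}.
\]
This tree has no spine, so it is finite by K\"onig's lemma. The generation of
$u_L$ is at least $L-1$, and $\omega$ has finitely many vertices with label at
most $R+1$. Proposition \ref{local} therefore gives, for every
$\omega\in\calC_\infty$ and $R\geqslant1$,
\begin{equation}
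\label{stationary}
B_R(\Phi(\omega_L))=B_R(\Phi(\omega))\qquad\text{for all large enough $L$.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{measurable}]
There are countably many finite trees, so we need only consider
$\calC_\infty$. By \eqref{stationary}, the sequence $(\Phi(\omega_L))_L$ is
Cauchy, and its limit in $\Qbar$ has the same balls as $\Phi(\omega)$.
Uniqueness follows from the formula for $d_{\Q}$. If $\omega'\in\calC_\infty$
agrees with $\omega$ up to generation $h(\omega_L)+1$, then its spine passes
through $u_L$ and $\omega'_L=\omega_L$. So $\Phi$ is the pointwise limit on
$\calC_\infty$ of the locally constant mappings $\omega\mapsto\Phi(\omega_L)$.
\end{proof}

\subsection{Small labels above the cut}

For $L\geqslant2$, let $\calP_L$ be the countable set of pairs $(t,v)$, where
$t$ is a finite well-labelled tree and $v$ is a leaf of $t$ with label $L$
whose strict ancestors have labels less than $L$. For $(t,v)\in\calP_L$ and
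$0\leqslant r<L$, set
\[
G_r(t,v)=\big\{\omega\in\Tbar:\ v\in\omega,\ \omega^v=t,
\text{ and all descendants of $v$ have labels greater than $r$}\big\}.
\]
The last condition is void when $r=0$. Note that every
$\omega\in\calC_\infty$ satisfies $(\omega_L,u_L)\in\calP_L$ and
$\omega\in G_0(\omega_L,u_L)$.

\begin{lemma}
\label{graft}
Let $(t,v)\in\calP_L$ and $0\leqslant r<L$.
\begin{enumerate}
\item[(i)] We have
$\displaystyle\lim_{n\to\infty}\mu_n(G_r(t,v))
=\frac{d_{L-r}}{d_L}\,\mu(G_0(t,v))$.
\item[(ii)] If $(t',v')$ is another element of $\calP_L$, then every tree in
$G_0(t,v)\cap G_0(t',v')$ has at most $|t|+|t'|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of $G_r(t,v)\cap\T_n$ is obtained by grafting at $v$ a tree with
$n-|t|$ edges, root label $L$ and all labels greater than $r$. Subtracting $r$
from the labels maps these trees bijectively onto the $(L-r)$-well-labelled
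trees with $n-|t|$ edges. By \eqref{ratios},
\[
\mu_n(G_r(t,v))=\frac{D^{(L-r)}_{n-|t|}}{D_n}
\underset{n\to\infty}{\longrightarrow}12^{-|t|}\,d_{L-r}.
\]
Membership in $G_0(t,v)$ depends only on the generations up to $h(t)+1$, so
this set is open and closed. The case $r=0$ thus gives
$\mu(G_0(t,v))=12^{-|t|}d_L$, and (i) follows.

(ii) Let $\omega$ lie in both sets. Then $v\neq v'$, since otherwise
$t=\omega^v=t'$. Both vertices have label $L$, so neither is a strict ancestor
of the other. Hence they have no common descendant, and each edge of $\omega$
belongs to $\omega^v=t$ or to $\omega^{v'}=t'$.
\end{proof}

\subsection{Proof of the main result}

Fix $R\geqslant1$ and a set $E\subset\Qbar$ such that membership of $q$ in $E$
depends only on $B_R(q)$. Put $r=R+1$, let $L>r$, and let $F$ be a finite
subset of $\{(t,v)\in\calP_L:\,\Phi(t)\in E\}$.

For $(t,v)\in F$, Proposition \ref{local} shows that $\Phi$ maps
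$G_r(t,v)\cap\T_n$ into $E$. When $n$ is large, these finitely many subsets of
$\T_n$ are disjoint, by Lemma \ref{graft}(ii). Lemma \ref{graft}(i) then gives
\[
\liminf_{n\to\infty}\nu_n(E)
\geqslant\sum_{(t,v)\in F}\lim_{n\to\infty}\mu_n(G_r(t,v))
=\frac{d_{L-r}}{d_L}\sum_{(t,v)\in F}\mu(G_0(t,v)).
\]
Take the supremum over $F$. Since each $\omega\in\calC_\infty$ lies in
$G_0(\omega_L,u_L)$, we obtain
\[
\liminf_{n\to\infty}\nu_n(E)
\geqslant\frac{d_{L-r}}{d_L}\;
\mu\big(\omega\in\calC_\infty:\,\Phi(\omega_L)\in E\big).
\]
Now let $L\to\infty$. The first factor tends to $1$ by \eqref{ratios}. The
second tends to $\mu_\Phi(E)$ by \eqref{stationary} and dominated convergence.
Therefore
\begin{equation}
\label{lower}
\liminf_{n\to\infty}\nu_n(E)\geqslant\mu_\Phi(E).
\end{equation}

Finally, let $U\subset\Qbar$ be open. Let $E_R$ be the set of $q$ such that $U$
contains every $q'$ with $B_R(q')=B_R(q)$. The sets $E_R$ increase to $U$, and
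\eqref{lower} applies to each of them, so
$\liminf_n\nu_n(U)\geqslant\mu_\Phi(U)$. By the portmanteau theorem, $\nu_n$
converges weakly to $\mu_\Phi$. This proves Theorem \ref{main}. \qed

\begin{remark}
In \cite{CD}, the fact that each label occurs finitely often under $\mu$ comes
from a moment estimate (Theorem 5.9 there). Lemma \ref{graft} makes even this
estimate unnecessary. By \cite[Theorems 4.3 and 4.4]{CD}, there is almost
surely a unique spine, and its labels form an irreducible Markov chain on the
positive integers. They are thus unbounded, and the sets $G_0(t,v)$,
$(t,v)\in\calP_L$, partition $\Tbar$ up to $\mu$-null sets. Since $G_r(t,v)$ is
closed, Lemma \ref{graft}(i) gives
$\mu(G_r(t,v))\geqslant(d_{L-r}/d_L)\,\mu(G_0(t,v))$. Summing over $\calP_L$,
we see that the number of vertices with label at most $r$ is finite with
probability at least $d_{L-r}/d_L$, and this bound tends to $1$ as
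$L\to\infty$.
\end{remark}

\end{document}
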